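\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{enumerate}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \Tr {\mathrm{Tr}}
\def \Cov {\mathrm{Cov}}
\def \Id {\mathrm{Id}}
\def \eps {\varepsilon}
\def \II {\mathcal{I}}
\def \MM {\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large Entropy-efficient measure decompositions\\ through maximum likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Eldan writes any measure $\mu$ on $\RR^n$ as a mixture whose components lose little entropy and have small covariance on average. We give a short proof, in which the mixture is read off from the maximum-likelihood fit of a Gaussian location mixture to $\mu$. The proof uses no stochastic process, no random time and no evolution equation for the covariance. It also gives more: under the same entropy bound, every component is sub-Gaussian, so the covariance bound holds for each component separately.
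\end{abstract}

\section{Introduction}

How much entropy must one give up in order to split a probability measure $\mu$ on $\RR^n$ into weakly correlated pieces? More precisely, we look for a representation $\mu=\int\mu_\theta\,dm(\theta)$ in which
\begin{enumerate}[(i)]
\item the components $\mu_\theta$ retain, on average, most of the entropy of $\mu$, and
\item their covariance matrices are small.
\end{enumerate}
On products of finite alphabets, one answer is to condition on a few coordinates. This is the pinning lemma \cite{Mon08,RT12}. Eldan \cite{Eld20} found an answer that needs no product structure.

To state it, fix a background measure $\nu$ on $\RR^n$. For $\mu\ll\nu$, the entropy $H(\mu)=-\int\log\frac{d\mu}{d\nu}\,d\mu$ is said to exist if the integral converges. We write $\Cov(\mu)$ for the covariance matrix, $\preceq$ for the positive semidefinite order, and $\EE$ for the average over $\theta\sim m$.

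\begin{theorem}[{\cite[Theorem 2]{Eld20}}]\label{thm:eldan}
Suppose that $\mu$ is a probability measure on $\RR^n$ for which $\Cov(\mu)$ and $H(\mu)$ exist, and that $L$ is a positive definite $n\times n$ matrix. Then there are a probability space $(\II,m)$ and probability measures $(\mu_\theta)_{\theta\in\II}$ with
\begin{equation}\label{eq:decomp}
\mu(A)=\int_\II\mu_\theta(A)\,dm(\theta)\qquad\text{for all measurable }A\subset\RR^n,
\end{equation}
such that
\begin{gather}
H(\mu)-\EE H(\mu_\theta)\le\log\det(\Id+\Cov(\mu)L)\le\Tr(\Cov(\mu)L),\label{eq:ent}\\
\EE\,\Cov(\mu_\theta)\preceq L^{-1},\label{eq:cov}\\
\EE\left[\Cov(\mu_\theta)\,L\,\Cov(\mu_\theta)\right]\preceq\Cov(\mu).\label{eq:covsq}
\end{gather}
\end{theorem}

The original proof runs stochastic localization up to a random time. The simplest proof we know of is due to El Alaoui and Montanari \cite{EM22}, who obtain the same components as the posterior laws of $X\sim\mu$ given a Gaussian observation with random signal-to-noise ratio. They give a separate argument for each estimate. The hardest is \eqref{eq:covsq}, for which they differentiate the mean square error in the signal-to-noise ratio, apply Gaussian integration by parts, and average over the ratio. For Gaussian observations this averaging cannot be dropped (Remark \ref{rem:fixed}).

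We use a different decomposition, with the following features.
\begin{itemize}
\item The measure $m$ is a maximizer of one explicit functional. The first-order condition at the maximum gives the mixture formula and the covariance bound. The value of the maximum gives the entropy bound.
\item The covariance bound holds for every component. Thus \eqref{eq:covsq} reduces to the fact that $t^2\le t$ on $[0,1]$.
\item The tools are Helly's selection theorem, the theorems of Fatou and Tonelli, and the formula for the convolution of two Gaussians.
\end{itemize}
What we prove is the following stronger statement.

\begin{theorem}[Sub-Gaussian decomposition]\label{thm:main}
Under the hypotheses of Theorem \ref{thm:eldan}, there is a decomposition \eqref{eq:decomp}, with $\II\subset\RR^n$, that has the following properties.
\begin{enumerate}
\item For every $\theta\in\II$ and every $u\in\RR^n$,
\begin{equation}\label{eq:subg}
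\int e^{\langle u,x-\theta\rangle}\,d\mu_\theta(x)\le e^{\langle u,L^{-1}u\rangle/2}.
\end{equation}
In particular, $\mu_\theta$ has mean $\theta$ and $\Cov(\mu_\theta)\preceq L^{-1}$.
\item The loss of entropy satisfies
\begin{equation}\label{eq:joint}
H(\mu)-\EE H(\mu_\theta)+\tfrac12\,\EE\,\Tr(L\,\Cov(\mu_\theta))\le\log\det(\Id+\Cov(\mu)L).
\end{equation}
\end{enumerate}
\end{theorem}

Sections \ref{sec:constr} and \ref{sec:proof} contain complete proofs of both theorems.

\bigskip
\noindent\textbf{Related work.}
The optimization problem that we use is classical. In statistics it defines the nonparametric maximum likelihood estimator of a mixing distribution \cite{KW56,Lin83}. In information theory it computes the rate-distortion function for squared error \cite{Ber71,Bla72,Csi74}, and our components form the optimal backward channel. The equivalence of the two problems is discussed in \cite{YENM23}. Lemma \ref{lem:max} below is the standard existence statement and Kuhn--Tucker condition of these theories. We claim no novelty for it, and we include its short proof.

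The idea that optimality limits the covariance of a component also has precedents. In Rose's deterministic annealing \cite{Ros94,Ros98}, a cluster splits once the top eigenvalue of its covariance exceeds a threshold set by the temperature. Wang and G\"und\"uz \cite{WG26} express the slope of the rate-distortion function of a Gaussian mixture at rate zero through its sub-Gaussian constant. A decomposition with sub-Gaussian pieces, built by repeated splitting and with a different cost, appears in work of Wang on communication complexity \cite{Wan26}. Our contribution is the observation that the Kuhn--Tucker condition, together with one Gaussian competitor, proves Theorem \ref{thm:eldan} and strengthens it. We have not found this in the literature.

\subsection{Application: mean-field approximation of Ising models}

The left side of \eqref{eq:joint} is the combination that arises in mean-field bounds. Let $\nu=\nu_0^{\otimes n}$, where $\nu_0$ is a probability measure on $\RR$ with bounded support. Let $J$ be a symmetric matrix with nonnegative diagonal, let $h\in\RR^n$, and set
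$$
f(x)=\langle x,Jx\rangle+\langle h,x\rangle,\qquad Z=\int e^f\,d\nu,\qquad d\mu=Z^{-1}e^f\,d\nu .
$$

\begin{corollary}\label{cor:mf}
With $\tilde J=(J^2)^{1/2}$, and with the supremum taken over product probability measures $\xi$,
$$
\log Z-\sup_\xi\left(\int f\,d\xi+H(\xi)\right)\le\log\det(\Id+2\,\Cov(\mu)\tilde J).
$$
\end{corollary}

The right side is at most $2\log\det(\Id+\Cov(\mu)\tilde J)$. The corresponding bound in \cite{Eld20} has the constant $3$ in place of $2$.

\section{Preliminaries and a variational construction}\label{sec:constr}

Let $\mu$ be a probability measure on $\RR^n$ with finite second moment. Denote by $\MM$ the set of Borel measures on $\RR^n$ of total mass at most one. For $\rho\in\MM$, define
$$
K_\rho(x)=\int e^{-|x-\theta|^2/2}\,d\rho(\theta)\in[0,1],
\qquad
\Phi(\rho)=\int\log K_\rho\,d\mu\in[-\infty,0].
$$
Up to an additive constant, $\Phi(\rho)$ is the expected log-likelihood of the Gaussian mixture $\rho*N(0,\Id)$ on a sample from $\mu$.

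\begin{lemma}\label{lem:max}
The functional $\Phi$ attains a finite maximum at some $m\in\MM$. This $m$ is a probability measure, and the functions
$$
g_\theta(x)=\frac{e^{-|x-\theta|^2/2}}{K_m(x)}
$$
satisfy
\begin{equation}\label{eq:key}
\int g_\theta\,d\mu\le1\quad\text{for all }\theta\in\RR^n,\qquad\text{with equality for $m$-almost every }\theta .
\end{equation}
\end{lemma}

\begin{proof}
The supremum of $\Phi$ is finite, since $\Phi(\delta_0)=-\frac12\int|x|^2d\mu>-\infty$. By Helly's selection theorem, some maximizing sequence $(\rho_j)$ converges to a measure $m\in\MM$ against all continuous functions that vanish at infinity. In particular $K_{\rho_j}\to K_m$ pointwise. Fatou's lemma, applied to $-\log K_{\rho_j}\ge0$, shows that $m$ is a maximizer. As $\Phi(m)$ is finite, we have $m\ne0$, so $K_m>0$ everywhere.

Fix $\theta\in\RR^n$ and $t>0$. The measure $\rho=(m+t\delta_\theta)/(1+t)$ lies in $\MM$, and $K_\rho=K_m\cdot(1+tg_\theta)/(1+t)$. So the inequality $\Phi(\rho)\le\Phi(m)$ says that
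$$
\int\log(1+tg_\theta)\,d\mu\le\log(1+t)\le t .
$$
Divide by $t$ and let $t\downarrow0$. The integrand is nonnegative, so Fatou's lemma gives $\int g_\theta\,d\mu\le1$.

Finally, the definition of $K_m$ gives
\begin{equation}\label{eq:unity}
\int g_\theta(x)\,dm(\theta)=1\qquad\text{for all }x\in\RR^n .
\end{equation}
By Tonelli's theorem, $1=\int\left(\int g_\theta\,d\mu\right)dm(\theta)\le m(\RR^n)\le1$. Both inequalities are therefore equalities, which proves the remaining claims.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pushing $\mu$ and $\nu$ forward by $x\mapsto L^{1/2}x$ preserves entropies and turns each covariance matrix $C$ into $L^{1/2}CL^{1/2}$. We may therefore assume that $L=\Id$. Take $m$ from Lemma \ref{lem:max}, and set
$$
\II=\left\{\theta:\int g_\theta\,d\mu=1\right\},\qquad d\mu_\theta=g_\theta\,d\mu\quad(\theta\in\II).
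$$
Then $m(\II)=1$, each $\mu_\theta$ is a probability measure, and integrating \eqref{eq:unity} over $A$ against $\mu$ gives \eqref{eq:decomp}.

\medskip
\noindent\emph{The covariance.} Let $\theta\in\II$ and $u\in\RR^n$. Expanding the square gives $g_{\theta+u}(x)=e^{\langle u,x-\theta\rangle-|u|^2/2}g_\theta(x)$. Hence, by \eqref{eq:key} at the point $\theta+u$,
$$
\int e^{\langle u,x-\theta\rangle}\,d\mu_\theta(x)=e^{|u|^2/2}\int g_{\theta+u}\,d\mu\le e^{|u|^2/2},
$$
which is \eqref{eq:subg}. The left side is an everywhere finite Laplace transform, so it is smooth in $u$, and the two sides agree at $u=0$. Comparing first-order terms at $u=0$ shows that $\mu_\theta$ has mean $\theta$. Comparing second-order terms then gives $\Cov(\mu_\theta)\preceq\Id$.

\medskip
\noindent\emph{The entropy.} By the definition of $\mu_\theta$,
$$
\log\frac{d\mu_\theta}{d\nu}(x)=\log\frac{d\mu}{d\nu}(x)-\log K_m(x)-\tfrac12|x-\theta|^2 .
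$$
Integrate against $d\mu_\theta(x)\,dm(\theta)$, whose $x$-marginal is $\mu$. Each term on the right is absolutely integrable: $H(\mu)$ exists, $\Phi(m)$ is finite, and $\int|x-\theta|^2d\mu_\theta=\Tr\,\Cov(\mu_\theta)\le n$. We obtain
$$
H(\mu)-\EE H(\mu_\theta)+\tfrac12\,\EE\,\Tr\,\Cov(\mu_\theta)=-\Phi(m).
$$
To bound this, let $\gamma$ be the (possibly degenerate) Gaussian measure with the same mean $b$ and the same covariance $\Sigma$ as $\mu$. Since $\gamma*N(0,\Id)=N(b,\Id+\Sigma)$,
$$
-\log K_\gamma(x)=\tfrac12\log\det(\Id+\Sigma)+\tfrac12\left\langle x-b,(\Id+\Sigma)^{-1}(x-b)\right\rangle .
$$
Let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of $\Sigma$. The maximality of $m$ and the inequality $\frac{\lambda}{1+\lambda}\le\log(1+\lambda)$ give
\begin{equation}\label{eq:gauss}
-\Phi(m)\le-\Phi(\gamma)=\frac12\sum_{i=1}^n\left(\log(1+\lambda_i)+\frac{\lambda_i}{1+\lambda_i}\right)\le\log\det(\Id+\Sigma).
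\end{equation}
This proves \eqref{eq:joint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eldan}]
Use the decomposition of Theorem \ref{thm:main}, and write $C_\theta=\Cov(\mu_\theta)$. The bound \eqref{eq:ent} follows from \eqref{eq:joint} and $\log(1+\lambda)\le\lambda$. The bound \eqref{eq:cov} is the average of $C_\theta\preceq L^{-1}$. The matrix $L^{1/2}C_\theta L^{1/2}$ has its eigenvalues in $[0,1]$, so it dominates its own square. This means that $C_\theta LC_\theta\preceq C_\theta$. Since $\EE\,C_\theta\preceq\Cov(\mu)$ by the law of total variance, \eqref{eq:covsq} follows.
\end{proof}

The next two remarks compare this construction with the earlier one. They are not used in any proof.

\begin{remark}\label{rem:fixed}
Conditioning on a single Gaussian observation does not give \eqref{eq:covsq}, even up to a constant. Take $n=1$, $L=1$ and $\mu=(1-p)\delta_0+p\delta_a$, where $a\ge1$ and $p/(1-p)=e^{-a^2/2}$. Let $Y=X+W$, with $X\sim\mu$ and $W\sim N(0,1)$ independent. Given $Y$, the odds in favor of $X=a$ are $e^{a(Y-a)}$. The event $\{X=a,\ |W|\le1/a\}$ has probability at least $cp/a$, and on it $\mathrm{Var}(X\mid Y)\ge ca^2$, where $c>0$ is a universal constant. So $\mathrm{Var}(X\mid Y)^2$ has expectation at least $c^3pa^3$, whereas $\mathrm{Var}(X)\le pa^2$. Moreover, at every positive signal-to-noise ratio the posterior variance is close to $a^2/4$ with positive probability. Thus the decomposition of \cite{Eld20,EM22} does not satisfy the pointwise bound of Theorem \ref{thm:main}.
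\end{remark}

\begin{remark}
The earlier proofs bound the entropy loss by $\frac12\log\det(\Id+2\,\Cov(\mu)L)$, which is somewhat better than \eqref{eq:ent}. We do not claim this refinement. However, convexity gives $e^s\le1+(e-1)s$ on $[0,1]$, so $(1+\lambda)e^{\lambda/(1+\lambda)}\le1+e\lambda$. Hence \eqref{eq:gauss} also bounds the whole left side of \eqref{eq:joint} by $\frac12\log\det(\Id+e\,\Cov(\mu)L)$.
\end{remark}

\section{The mean-field approximation}

\begin{proof}[Proof of Corollary \ref{cor:mf}]
We follow the argument of \cite{JKR19,Eld20}. Apply Theorem \ref{thm:main} with $L=2\tilde J+\eps\,\Id$, where $\eps>0$. Let $\xi_\theta$ be the product of the marginals of $\mu_\theta$. Subadditivity of entropy gives $H(\mu_\theta)\le H(\xi_\theta)$. Since $J_{ii}\ge0$ and $J\preceq L/2$,
$$
\int f\,d\mu_\theta-\int f\,d\xi_\theta=\sum_{i\ne j}J_{ij}\Cov(\mu_\theta)_{ij}\le\Tr(J\,\Cov(\mu_\theta))\le\tfrac12\Tr(L\,\Cov(\mu_\theta)).
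$$
Combining these two facts with \eqref{eq:decomp} and \eqref{eq:joint}, we get
$$
\log Z=\int f\,d\mu+H(\mu)\le\EE\left[\int f\,d\xi_\theta+H(\xi_\theta)\right]+\log\det(\Id+\Cov(\mu)L).
$$
Bound the average by the supremum over product measures, and let $\eps\downarrow0$.
\end{proof}

\end{document}
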